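\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\II}{\mathrm{II}}

\begin{document}
\title[Optimal conditions for the scalar curvature integral bound]{Optimal growth conditions for the sharp integral bound of scalar curvature on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complete one-ended three-manifold with nonnegative Ricci curvature. We show that the integral of its scalar curvature $S$ over a geodesic ball of radius $R$ is asymptotic to $8\pi R$ if $c\leq S\leq e^{Cr^{2}}$, or if $cr^{-a}\leq S\leq e^{o(r^{2-a})}$ for some $0<a<2$, where $r$ is the distance to a fixed point. No volume assumption is made. Examples show that each of these upper bounds is optimal, and that the range $a<2$ cannot be enlarged even for bounded $S$.
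\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Cohn-Vossen, a complete noncompact surface of nonnegative curvature has total curvature at most $2\pi$. Yau \cite{Y} asked whether, on a complete $n$-manifold with $\Ric\geq 0$, the scalar curvature $S$ satisfies $\int_{B_p(R)}S=O(R^{n-2})$, where $B_p(R)$ is the geodesic ball of radius $R$ about $p$. For three-manifolds with one end, Munteanu and Wang \cite{MW} proved the sharp estimate
\begin{equation}\label{8pi}
\limsup_{R\to\infty}\frac1R\int_{B_p(R)}S\leq 8\pi
\end{equation}
when $S$ lies between two positive constants. They observed that their proof allows $cr^{-a}\leq S\leq Cr^{b}$ for small universal $a,b>0$, where $r=d(p,\cdot)$, and conjectured that no condition on $S$ is needed.

Sharp estimates of this kind are also known for manifolds with a pole \cite{X1}, under quadratic decay of $S$ \cite{D}, and under nonnegative sectional curvature \cite{CLL,H,X3}. On the other hand, Hao and Zhu \cite{HZ} and Xu \cite{X2} found metrics on $\mathbb R^3$ with $\Ric>0$ for which the left side of (\ref{8pi}) is infinite. This leaves the following problem.

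\begin{question}
Which lower and upper bounds on $S$ imply (\ref{8pi})? Is a positive lower bound enough by itself?
\end{question}

Our main result gives sufficient conditions and shows that the limit exists.

\begin{theorem}\label{A}
Let $(M^3,g)$ be a complete manifold with one end and $\Ric\geq0$. Assume that outside a compact set either
\begin{equation*}
c\leq S\leq e^{Cr^2}
\end{equation*}
or, for some $0<a<2$,
\begin{equation*}
c\,r^{-a}\leq S\leq e^{o(r^{2-a})},
\end{equation*}
where $c$ and $C$ are positive constants. Then
\begin{equation*}
\lim_{R\to\infty}\frac1R\int_{B_p(R)}S=8\pi .
\end{equation*}
\end{theorem}

In particular, the condition $cr^{-a}\leq S\leq Cr^b$ suffices for all $a<2$ and all $b$. The next result shows that the hypotheses of Theorem \ref{A} are optimal.

\begin{theorem}\label{E}
Let $\Lambda>8\pi$ and $0<a<2$, and let $\psi\geq1$ be any function with $\psi(r)\to\infty$ as $r\to\infty$. For each of the conditions
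\begin{enumerate}
\item[(i)] $C^{-1}\leq S\leq Ce^{r^2\psi(r)}$,
\item[(ii)] $C^{-1}r^{-a}\leq S\leq e^{Cr^{2-a}}$,
\item[(iii)] $C^{-1}r^{-2}\leq S\leq C\psi(r)r^{-2}$,
\end{enumerate}
there is a complete metric on $\mathbb R^3$ with $\Ric>0$ which satisfies that condition on $\{r\geq1\}$ for some $C>0$, and for which
\begin{equation*}
\limsup_{R\to\infty}\frac1R\int_{B_p(R)}S\geq\Lambda .
\end{equation*}
In case (ii) the limit exists and equals $\Lambda$.
\end{theorem}

Thus a positive lower bound alone does not imply (\ref{8pi}), and neither does an upper bound alone. Theorem \ref{A} comes from a scaling invariant statement in which $S$ has no upper bound.

\begin{theorem}\label{B}
Let $(M^3,g)$ be a complete manifold with one end, $\Ric\geq0$, and $r^2S\to\infty$ at infinity. Let $q$ be a measurable function with $0\leq q\leq S$, and put
\begin{equation*}
m(R)=\min_{R\leq r\leq2R}S,\qquad K(R)=\sup_{R\leq r\leq 2R}q .
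\end{equation*}
If
\begin{equation}\label{cond}
\ln\Big(2+\frac{K(R)}{m(R)}\Big)=o\big(R^2m(R)\big)\quad\text{as }R\to\infty,
\end{equation}
then
\begin{equation*}
\limsup_{R\to\infty}\frac1R\int_{B_p(R)}q\leq 8\pi\leq\liminf_{R\to\infty}\frac1R\int_{B_p(R)}S .
\end{equation*}
If $M$ has linear volume growth, then $o$ may be replaced by $O$ in (\ref{cond}).
\end{theorem}

To obtain Theorem \ref{A}, take $q=S$ and recall that $S\geq c$ forces linear volume growth, by \cite{MW1,CLS} or by Lemma \ref{vol} below.

Let us describe the proof. As in \cite{MW}, we apply the Gauss-Bonnet theorem on the level sets of a function resembling $r$. We take this function to be harmonic, and use the following form of the identity of Stern \cite{St}; see also \cite{MW2}.

\begin{lemma}\label{GB}
Let $u$ be harmonic on a domain in a three-manifold with $\Ric\geq0$, and let $\mu$ be the nonnegative measure $\Delta|\nabla u|$. If $\phi\geq0$ is a Borel function and $\{u=t\}$ is compact whenever $\phi(t)>0$, then
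\begin{equation*}
\int\phi(t)\,\Big|\int_{\{u=t\}}S-4\pi\chi(\{u=t\})\Big|\,dt\leq2\int\phi(u)\,d\mu .
\end{equation*}
\end{lemma}

\begin{proof}
Consider a regular level set, with unit normal $\nu$, second fundamental form $\II$, mean curvature $H$ and scalar curvature $S_t$. The Gauss equation reads $S-S_t=2\Ric(\nu,\nu)+|\II|^2-H^2$, and $H^2\leq2|\II|^2$. The Bochner formula gives $\Delta|\nabla u|\geq(|\II|^2+\Ric(\nu,\nu))|\nabla u|$. Hence $|S-S_t|\,|\nabla u|\leq2\Delta|\nabla u|$. Now apply Sard's theorem, the co-area formula and the Gauss-Bonnet theorem.
\end{proof}

The lemma controls $\int S|\nabla u|$. The difficulty is that $S$ may concentrate on a very thin set where $|\nabla u|$ is small. We bound $1-|\nabla u|$ by the Green potential of $\mu$, a measure of small mass. By the symmetry of the Green's function, it then suffices to bound the Green potential of $q$. This is the purpose of Proposition \ref{pot}, the main new estimate, which is logarithmic in $\sup q$ and holds on collapsed balls.

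To prove it, we place the pole of a Green's function $G$ at a maximum point of the potential and use that $|\nabla G|^{1/2}$ is subharmonic. This consequence of the refined Kato inequality is familiar from the monotonicity formulas of Colding \cite{C} and of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}.

\begin{remark}
Qin \cite{Q} and Xu \cite{X4} recently bounded $\int S$ on noncollapsed unit balls. Hu, Huang and Liu \cite{HHL}, whose argument also involves Green's functions, found the sharp dependence on the volume. These results imply that the left side of (\ref{8pi}) is finite when $S\geq c$. By Theorem \ref{E}, it has no universal bound. Our proofs do not use these results.
\end{remark}

In Section \ref{2} we estimate the width of the end, and in Section \ref{3} we construct the harmonic function. Section \ref{4} contains the potential estimate. Theorems \ref{B} and \ref{E} are proved in Sections \ref{5} and \ref{6}, respectively.

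\section{Width of the end}\label{2}

In Sections \ref{2} to \ref{5}, $C$ and $c$ denote positive universal constants. We write $\V$ for volume and $\V_x(s)=\V(B_x(s))$. We freely use the standard consequences of $\Ric\geq0$: Laplacian and volume comparison, the Cheng-Yau gradient estimate, and the mean value and weak Harnack inequalities \cite{CY,Li,SC}.

Let $M$ be as in Theorem \ref{B}. By Liu's theorem \cite{Liu}, either $M$ is diffeomorphic to $\mathbb R^3$, or $M=(N\times\mathbb R)/\Gamma$ for a simply connected surface $N$ of nonnegative curvature. We first dispose of the second case, in which $N$ is not flat.

Suppose that $N$ is noncompact. Its total curvature is finite and positive, so its isometry group has bounded orbits. Hence $r$ differs on $N\times\{0\}$ from a distance function of $N$ by a bounded amount. Then $r^2S\to\infty$ produces conjugate points on a ray of $N$, which is impossible. So $N$ is a sphere. Since $M$ has one end, $\Gamma$ acts on $\mathbb R$ through a single reflection. It acts freely on the fixed slice, and so has order two. Thus the end of $M$ is isometric to $N\times[1,\infty)$, and Theorem \ref{B} follows from the Gauss-Bonnet theorem.

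From now on $M$ is diffeomorphic to $\mathbb R^3$. Every closed connected surface then separates $M$. Consequently, a smooth connected compact domain has as many boundary components as complementary components.

Fix a ray $\gamma$ from $p$, and let $b(x)=\lim_{t\to\infty}(t-d(x,\gamma(t)))$ be its Busemann function. Recall that $\Delta b\geq0$ weakly and $|\nabla b|=1$ almost everywhere. The next lemma combines $\mu$-bubbles with the excess estimate, an idea taken from \cite{MW}.

\begin{lemma}\label{width}
We have $b/r\to1$ at infinity. Moreover, let $D=C\,m(2R/3)^{-1/2}$ with $C$ large, so that $D=o(R)$. For all large $R$ and $|t-R|\leq R/10$ the following hold.
\begin{enumerate}
\item[(a)] If $r(x)=t$, then $d(x,\gamma(t))\leq D$ and $t-D\leq b(x)\leq t$.
\item[(b)] There is a smooth domain $\Omega_t$ with connected boundary such that $B_p(t)\subset\Omega_t\subset B_p(t+D)$.
\end{enumerate}
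\end{lemma}

\begin{proof}
After scaling, the $\mu$-bubble estimate \cite[Lemma 2.1]{CLS} gives a universal $C_*$ with the following property. If $S\geq C_*^2\delta^{-2}$ on $\{t\leq r\leq t+\delta\}$, then $\{t<r<t+\delta\}$ contains a smooth closed surface which separates $p$ from infinity and whose components have diameter at most $\delta$. One of the components bounds a bounded domain $\Omega_t$ containing $B_p(t)$. Note that $\gamma(s)\in\Omega_t$ for $s\leq t$ and $\gamma(s)\notin\Omega_t$ for $s\geq t+\delta$. In particular, $\partial\Omega_t$ lies within distance $\delta$ of $\gamma$.

For large $\tau$ we use this with
\begin{equation*}
\delta=\delta(\tau)=C_*\Big(\min_{|r-\tau|\leq\tau/10}S\Big)^{-1/2}=o(\tau).
\end{equation*}
Suppose that $d(x,\gamma)=d(x,\gamma(\tau))=4\delta$. A segment from $x$ to $\gamma(\tau)$ stays in $\{|r-\tau|\leq4\delta\}$, so $x\notin\Omega_{\tau-5\delta}$ and $x\in\Omega_{\tau+4\delta}$. Hence $x\in\Omega_{t+\delta}\setminus\Omega_t$ for some $t$ with $|t-\tau|\leq 5\delta$. Both $\partial\Omega_t$ and $\partial\Omega_{t+\delta}$ are at distance at least $3\delta$ from $x$. A segment from $p$ to $x$ meets the first, and a segment from $x$ to $\gamma(2\tau)$ meets the second. Therefore
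\begin{equation*}
r(x)+d(x,\gamma(2\tau))-2\tau\geq(t+3\delta)+(3\delta+2\tau-t-2\delta)-2\tau=4\delta .
\end{equation*}
The Abresch-Gromoll inequality \cite{AG} bounds the left side by $C\delta^{3/2}\tau^{-1/2}$. So no such $x$ exists when $\tau$ is large.

If $\gamma(\tau)$ is a nearest point of $\gamma$ to $x$, it is also nearest to each point of a segment from $x$ to $\gamma(\tau)$. It follows that $d(x,\gamma)<4\delta(\tau)$ whenever $\tau$ is large. Furthermore, $\tau\to\infty$ as $x\to\infty$. Indeed, given $\tau_1$, choose $t$ with $t-\tau_1>\delta(t)$. If $x\notin\Omega_t$ and $\tau\leq\tau_1$, the segment would meet $\partial\Omega_t$ at a point whose distance to $\gamma$ is at least $t-\tau_1$, which is impossible.

We conclude that $\tau/r(x)\to1$ and $d(x,\gamma(r(x)))\leq8\delta(\tau)$ for distant $x$. This proves (a) and $b/r\to1$.

For (b), construct $\Omega_t$ with $\delta=C_*m(2R/3)^{-1/2}$. A point with $r=t+10\delta$ is joined to $\gamma(t+10\delta)$ by a segment of length at most $8\delta$. This segment misses $\partial\Omega_t$, so the point is not in $\Omega_t$. As $\Omega_t$ is connected, it lies in $B_p(t+10\delta)$.
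\end{proof}

The function $b$ is proper, and $\int_M\phi'(b)=\int_M\langle\nabla\phi(b),\nabla b\rangle\leq0$ for every nonnegative $\phi\in C_c^\infty(\mathbb R)$. Hence the push-forward of the volume measure by $b$ has a nondecreasing density $A(t)$.

Fix a small $\eta>0$. In what follows $R$ is large, depending on $\eta$ and $M$, and $D$ is as in Lemma \ref{width}. Set
\begin{equation}\label{not}
L=\eta R,\qquad A=A(R-10L),\qquad\kappa=\frac{A(R+10L)}{A(R-10L)}-1+\frac DL .
\end{equation}

\begin{lemma}\label{vol}
We have $\kappa\leq C\eta$ and $A\leq CD^2$. If $|r(x)-R|\leq8L$ and $D\leq s\leq2L$, then $\V_x(s)\geq cAs$. If $M$ has linear volume growth, then $\kappa\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
By monotonicity and Lemma \ref{width},
\begin{align*}
L\,A(R+10L)&\leq\V(\{R+10L<r<R+11L+D\}),\\
L\,A(R-10L)&\geq\V(\{R-11L+D<r<R-10L\}).
\end{align*}
Volume comparison for annuli bounds the ratio of the right sides by $1+C\eta+CD/L$. So $\kappa\leq C\eta$.

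The set $\{r(x)<b<r(x)+s\}$ has volume at least $As$ and lies in $B_x(4s)$. This gives $\V_x(s)\geq cAs$, and the choice $s=D$ gives $A\leq CD^2$. Finally, under linear volume growth the nondecreasing function $A(t)$ is bounded, so it has a finite positive limit.
\end{proof}

\section{Construction of a harmonic distance-like function}\label{3}

We keep the notation (\ref{not}). Let $t_\pm=R\pm8L$ and $\Omega=\Omega_{t_+}\setminus\overline{\Omega_{t_-}}$. Let $u$ be the harmonic function on $\Omega$ with $u=t_\pm$ on $\partial\Omega_{t_\pm}$. Write
\begin{equation*}
w=|\nabla u|,\qquad\mu=\Delta w,\qquad J=\int_{\{u=t\}}w ,
\end{equation*}
where the flux $J$ does not depend on the regular value $t$. The following estimates are in the spirit of Cheeger and Colding \cite{CC}.

\begin{proposition}\label{u}
The regular level sets of $u$ are connected, $|u-r|\leq C\eta L$, and $J\geq A/2$. Moreover,
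\begin{gather}
\int_\Omega(w-1)^2\leq C\kappa AL,\label{u1}\\
w\leq1+C\sqrt\kappa\quad\text{on }\{|r-R|\leq6L\},\label{u2}\\
\mu(\{|r-R|\leq4L\})\leq C\sqrt\kappa\,\frac AL.\label{u3}
\end{gather}
\end{proposition}

\begin{proof}
Extend $u$ to $M$ by its boundary constants. For $t_-<t<t_+$, the maximum principle shows that $\{u<t\}$ and $\{u>t\}$ are connected. Hence each regular level set is connected.

On $\partial\Omega$ we have $u\leq r$ and $|u-b|\leq D$. Since $b$ and $1/r$ are subharmonic, it follows that on $\Omega$
\begin{equation*}
r-2D\leq b-D\leq u\leq t_-+t_+-\frac{t_-t_+}{r}\leq r+C\eta L .
\end{equation*}

Let $X=\int_\Omega\langle\nabla u,\nabla b\rangle$. Integration by parts gives
\begin{equation}\label{X}
\int_\Omega w^2=16LJ,\qquad|X-16LJ|\leq2DJ .
\end{equation}
Let $\phi$ increase from $0$ to $1$ on $[R-10L,R-9L]$ and be constant elsewhere. The function $16L\phi(b)-(u-t_-)$ is nonnegative, Lipschitz and compactly supported. Testing $\Delta b\geq0$ against it, we get
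\begin{equation*}
X\geq16L\int\phi'(t)A(t)\,dt\geq16LA .
\end{equation*}
In particular $J\geq A/2$. Also $\V(\Omega)\leq(16L+2D)(1+\kappa)A$. By (\ref{X}),
\begin{equation*}
\int_\Omega|\nabla u-\nabla b|^2\leq\V(\Omega)-\Big(1-\frac{CD}L\Big)X\leq C\kappa AL ,
\end{equation*}
which proves (\ref{u1}).

The mean value inequality for the subharmonic function $(w-1)_+$ on balls of radius $L$, together with Lemma \ref{vol}, gives (\ref{u2}). By \cite{CC}, there is a cut-off function $\xi\geq0$ equal to $1$ on $\{|r-R|\leq4L\}$ and supported in $\{|r-R|<5L\}$, with $|\Delta\xi|\leq CL^{-2}$. Since $\int\xi\,d\mu=\int(w-1)\Delta\xi$, estimate (\ref{u3}) follows from (\ref{u1}).
\end{proof}

\section{Potential of the scalar curvature}\label{4}

In this section $M$ is any complete manifold diffeomorphic to $\mathbb R^3$ with $\Ric\geq0$, and $D,K>0$ are arbitrary. For a bounded domain $\Omega$, let $G_\Omega$ be its Dirichlet Green's function, extended by zero. For nonsmooth $\Omega$, the definition and the comparison arguments are understood through an exhaustion by smooth domains.

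We recall some standard bounds, cf. \cite{LY,SC}.

\begin{lemma}\label{green}
Let $G_\rho=G_{B_x(\rho)}(x,\cdot)$ and $d=d(x,\cdot)$. Then $4\pi G_\rho\geq d^{-1}-\rho^{-1}$, and $G_\rho\geq c\rho^2/\V_x(\rho)$ where $d\leq2\rho/3$. For $0<s\leq\rho$,
\begin{equation}\label{tele}
G_\rho\leq G_s+C\int_s^{2\rho}\frac{\tau\,d\tau}{\V_x(\tau)} .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Laplacian comparison. Next, $\int G_\rho$ is the value at $x$ of the solution of $\Delta v=-1$ on $B_x(\rho)$ with zero boundary values. Choose $x'$ with $d(x,x')=2\rho$. The barriers $(\rho^2-d^2)/6$ and $C\rho^4(\rho^{-2}-d(x',\cdot)^{-2})$ show that
\begin{equation*}
\rho^2/6\leq\int G_\rho\leq C\rho^2 .
\end{equation*}
As $G_\rho\geq G_{2\rho/3}$, the weak Harnack inequality gives the second bound. The mean value inequality gives $G_{2s}\leq Cs^2/\V_x(s)$ where $d\geq s/2$. So $G_{2s}\leq G_s+Cs^2/\V_x(s)$ by the maximum principle. Summing over dyadic radii proves (\ref{tele}).
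\end{proof}

\begin{proposition}\label{pot}
Let $q$ be a measurable function vanishing outside $B_z(D)$, with $0\leq q\leq\min\{S,K\}$. Then for every $x$,
\begin{equation*}
\int G_{B_z(2D)}(x,y)\,q(y)\,dy\leq\frac{CD^2}{\V_z(D)}\Big(D\ln(2+KD^2)+\int q\Big).
\end{equation*}
\end{proposition}

For the proof, put
\begin{equation*}
T=\frac{D^2}{\V_z(D)}\geq\frac cD,\qquad\mathcal L=\ln(2+KD^2).
\end{equation*}
For the rest of this section, $\Omega$ is the component containing $z$ of
\begin{equation*}
\{y:\ d(y,M\setminus B_z(5D))>D\}.
\end{equation*}
Then $B_z(4D)\subset\Omega\subset B_z(5D)$. Each point of $\partial\Omega$ lies on a closed ball $\overline{B_{z'}(D)}$ disjoint from $\Omega$, with $5D\leq d(z,z')\leq6D$. We call it an exterior ball.

\begin{lemma}\label{weighted}
Let $x\in\overline{B_z(D)}$ and $G=G_\Omega(x,\cdot)$. Then $G$ tends to zero at $\partial\Omega$, and $|\nabla G|\leq CT/D$ on $\Omega\setminus B_x(D)$. Moreover,
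\begin{equation}\label{log}
\int\frac{|\nabla G|}{G}\,q\leq C\mathcal L .
\end{equation}
\end{lemma}

\begin{proof}
Write $d=d(x,\cdot)$. Since $B_x(3D)\subset\Omega\subset B_x(6D)$, Lemma \ref{green} and volume comparison give
\begin{equation}\label{Gb}
\frac1{4\pi}\Big(\frac1d-\frac1{3D}\Big)\leq G\leq\frac{CTD}d\quad\text{on }\Omega,\qquad G\geq c_1T\quad\text{on }\overline{B_x(2D)},
\end{equation}
with a universal $c_1\in(0,1)$. If $z'$ is the center of an exterior ball, we compare $G$ on $\Omega\cap B_{z'}(2D)$ with the superharmonic function $CT(1-D/d(z',\cdot))$. It follows that $G\leq CT\,d(\cdot,\partial\Omega)/D$ on $\Omega\setminus B_x(D)$.

The Cheng-Yau estimate now gives $|\nabla G|\leq CT/D$ on $\Omega\setminus B_x(D)$, and $|\nabla G|\leq CG/d$ on $\overline{B_x(2D)}$. In view of (\ref{Gb}) and $T\geq c/D$, we obtain
\begin{equation}\label{G2}
|\nabla G|\leq C(G+T)^2\quad\text{on }\Omega\setminus\{x\}.
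\end{equation}

Let $t>0$ be a regular value of $G$. By the maximum principle, $\{G>t\}$ is connected, and each component of $\{G<t\}\subset M$ meets $\partial\Omega$. Each such component therefore contains an exterior ball. By volume comparison there are at most $C$ of them. Hence $\{G=t\}$ has at most $C$ components, and $\chi(\{G=t\})\leq C$.

Let $t_K=T(2+KD^2)^{1/2}$. Choose a smooth $\phi$ supported in $[c_1T/2,2t_K]$, equal to $1/t$ on $[c_1T,t_K]$, with $0\leq\phi\leq1/t$ and $|\phi''|\leq Ct^{-3}$. Lemma \ref{GB} and integration by parts give
\begin{equation*}
\int\phi(G)|\nabla G|\,S\leq C\int\phi(t)\,dt+2\int\phi''(G)|\nabla G|^3\leq C\int_{c_1T/2}^{2t_K}\frac{dt}t\leq C\mathcal L .
\end{equation*}
In the second step we used the co-area formula, (\ref{G2}), and $\int_{\{G=t\}}|\nabla G|=1$. This bounds the part of (\ref{log}) where $G\leq t_K$.

By (\ref{Gb}), the set $\{G>t_K\}$ lies in $B_x(\rho)$ with $\rho=CD(2+KD^2)^{-1/2}$. Its contribution is at most $CK\int_{B_x(\rho)}d^{-1}\leq CK\rho^2\leq C$.
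\end{proof}

\begin{proof}[Proof of Proposition \ref{pot}]
We may assume that $\int q>0$. The potential $\Phi=\int G_\Omega(\cdot,y)q(y)\,dy$ belongs to $H^1_0(\Omega)\cap C^1(\Omega)$ and satisfies $\Delta\Phi=-q$. It attains its maximum $\Phi_0>0$ at some $x\in\overline{B_z(D)}$. It suffices to estimate $\Phi_0$. Let
\begin{equation*}
G=G_\Omega(x,\cdot),\qquad F=|\nabla G|^{1/2}.
\end{equation*}
The Bochner formula and the Kato inequality $|\nabla^2G|^2\geq\frac32|\nabla|\nabla G||^2$ show that $\Delta F\geq0$ on $\{F>0\}\setminus\{x\}$.

By Lemma \ref{weighted}, we may choose $F_0=C(T/D)^{1/2}$ with $F<F_0$ on $\Omega\setminus B_x(D)$. Define a convex function $\Psi$ by
\begin{equation*}
\Psi(0)=0,\qquad\Psi'(s)=\min\{(s/F_0-1)_+,1\},
\end{equation*}
and let $\zeta=\Psi'(F)$. Both $\Psi(F)$ and $\zeta$ are supported in $\overline{B_x(D)}$, and $\zeta=1$ where $F\geq2F_0$. Away from $x$,
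\begin{equation*}
0\leq\Psi(F)\leq F,\qquad\Delta\Psi(F)\geq F_0|\nabla\zeta|^2 .
\end{equation*}

We apply Green's identity to $\Psi(F)$ and $\Phi_0-\Phi\geq0$ outside $B_x(\epsilon)$. On $\partial B_x(\epsilon)$ we have $F=O(\epsilon^{-1})$, $|\nabla F|=O(\epsilon^{-2})$, $\Phi_0-\Phi=O(\epsilon)$ and $|\nabla\Phi|=O(1)$. So the boundary terms vanish as $\epsilon\to0$. Using (\ref{log}), we get
\begin{equation}\label{key}
F_0\int(\Phi_0-\Phi)|\nabla\zeta|^2\leq\int Fq\leq\Big(\int Gq\Big)^{\frac12}\Big(\int\frac{|\nabla G|}Gq\Big)^{\frac12}\leq C(\Phi_0\mathcal L)^{\frac12}.
\end{equation}

Consider the function
\begin{equation*}
\varphi=\max\big\{\zeta,\ \min\{2\Phi/\Phi_0,1\}\big\}\in H^1_0(\Omega).
\end{equation*}
It equals $1$ where $\Phi\geq\Phi_0/2$. Moreover,
\begin{equation*}
\int_{\{\Phi<\Phi_0/2\}}|\nabla\Phi|^2=\int\min\{\Phi,\Phi_0/2\}\,q\leq\frac{\Phi_0}2\int q .
\end{equation*}
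Together with (\ref{key}), this gives
\begin{equation}\label{up}
\int|\nabla\varphi|^2\leq\frac C{\Phi_0}\Big(\frac{(\Phi_0\mathcal L)^{1/2}}{F_0}+\int q\Big).
\end{equation}

We now bound the same energy from below. Let $T_1=32F_0^4\V(\Omega)$, so that $T_1\leq CT$. By the co-area formula, $\int_{\{G<T_1\}}|\nabla G|^2=T_1$. The set $\{F<2F_0\}$ contributes at most $T_1/2$ to this integral, and $\varphi=1$ on the rest. Therefore
\begin{equation*}
\frac12\leq\frac1{T_1}\int_{\{G<T_1\}}\varphi|\nabla G|^2=\int\Big(1-\frac G{T_1}\Big)_+\langle\nabla G,\nabla\varphi\rangle\leq\Big(T_1\int|\nabla\varphi|^2\Big)^{\frac12}.
\end{equation*}
Combining this with (\ref{up}), we arrive at
\begin{equation*}
\Phi_0\leq C(TD\mathcal L\,\Phi_0)^{1/2}+CT\int q .
\end{equation*}
Hence $\Phi_0\leq CT(D\mathcal L+\int q)$, as claimed.
\end{proof}

\section{Proof of the main result}\label{5}

\begin{proof}[Proof of Theorem \ref{B}]
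We return to the notation of Sections \ref{2} and \ref{3}. Put $m=m(2R/3)$, $K=K(2R/3)$ and
\begin{equation*}
E=\{R\leq r<R+L\}.
\end{equation*}
It suffices to show that, for each small $\eta$ and all large $R$,
\begin{equation}\label{goal}
\int_ES\geq(8\pi-C\sqrt\eta)L,\qquad\int_Eq\leq(8\pi+C\sqrt\eta)L .
\end{equation}
Indeed, one then sums over consecutive annuli of ratio $1+\eta$ and lets $\eta\to0$.

By Lemma \ref{GB}, Proposition \ref{u} and $A\leq CD^2$,
\begin{equation}\label{lev}
\int_{R-2L}^{R+2L}\Big|\int_{\{u=t\}}S-4\pi\chi(\{u=t\})\Big|\,dt\leq\frac{CA}L=o(L).
\end{equation}
Each regular level set in this range is either a sphere or has $\chi\leq0$. As $w\leq2$ there, it also satisfies $\int_{\{u=t\}}S\geq mJ/2\geq mA/4$. By (\ref{lev}), the values of $t$ with $\chi\leq0$ form a set of measure at most $C/(mL)=o(L)$. Since $|u-r|\leq C\eta L$, the co-area formula gives
\begin{equation}\label{Sw}
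\Big|\int_ESw-8\pi L\Big|\leq C\eta L .
\end{equation}
With (\ref{u2}), this proves the first inequality in (\ref{goal}).

For the second, fix $x\in E$. By (\ref{u2}), the function $v=1+C\sqrt\kappa-w$ is nonnegative on $B_x(L)$, and $\Delta v=-\mu$. Its Riesz decomposition is
\begin{equation*}
v(x)=v_0(x)+\int G_{B_x(L)}(x,y)\,d\mu(y),
\end{equation*}
where $v_0$ is harmonic and $0\leq v_0\leq v$. The mean value inequality, (\ref{u1}) and Lemma \ref{vol} give $v_0(x)\leq C\sqrt\kappa$. By (\ref{tele}) and Lemma \ref{vol},
\begin{equation*}
G_{B_x(L)}(x,y)\leq G_{B_x(D)}(x,y)+\frac{CL}A .
\end{equation*}
The first term on the right vanishes unless $d(x,y)<D$, and then it is at most $G_{B_y(2D)}(y,x)$. Using (\ref{u3}), we conclude that
\begin{equation}\label{point}
1-w(x)\leq C\sqrt\kappa+\int_{B_x(D)}G_{B_y(2D)}(y,x)\,d\mu(y).
\end{equation}

Let $Q=\int_Eq$. We multiply (\ref{point}) by $q(x)$, integrate over $E$, and interchange the integrals. For each $y$, Proposition \ref{pot} applies to the restriction of $q$ to $E\cap B_y(D)$, and $\V_y(D)\geq cAD$. By (\ref{Sw}) and (\ref{u3}),
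\begin{equation*}
Q\leq(8\pi+C\eta)L+C\sqrt\kappa\,Q+C\sqrt\kappa\,\frac AL\cdot\frac DA\big(D\ln(2+KD^2)+Q\big).
\end{equation*}
Since $\kappa\leq C\eta$, $D\leq L$ and $D^2=C/m$, this implies
\begin{equation*}
(1-C\sqrt\eta)\frac QL\leq8\pi+C\eta+\frac{C\sqrt\kappa}{\eta^2}\cdot\frac{\ln(2+K/m)}{R^2m}.
\end{equation*}
For fixed $\eta$, the last term tends to zero as $R\to\infty$ by (\ref{cond}). If $M$ has linear volume growth, then $\kappa\to0$, so it is enough that the last quotient be bounded. This proves (\ref{goal}) and the theorem.
\end{proof}

\section{Construction of the examples}\label{6}

The cross-sections of our examples approximate a sphere with two conical points of angle $2\pi\beta$. The metric is stretched in the direction of the end near these two points. The logarithmic profile used below comes from Xu \cite{X2}. That a conical edge can carry more scalar curvature than its angle deficit accounts for was shown in \cite{HHL}. Our task is to realize this along a complete end while controlling the size of $S$.

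Fix $0<\beta<1$ and let $\lambda=\beta^{-2}-1$. On $\mathbb S^2$ we use the height $x\in[-1,1]$ and an angle $\theta$ of period $2\pi\beta$. Let $\Theta$ be smooth on $[-1,1]$ and positive in the interior, with $\Theta(\pm1)=0$ and $\Theta_x(\pm1)=\mp2/\beta$. Then
\begin{equation*}
g_\Theta=\Theta^{-1}dx^2+\Theta\,d\theta^2
\end{equation*}
is a smooth metric with area form $dx\,d\theta$ and Gaussian curvature $\mathcal K=-\Theta_{xx}/2$. In the orthonormal coordinate frame, the Hessian of a function $f(x)$ is diagonal, with
\begin{equation*}
\nabla^2_{11}f=\Theta f_{xx}+\tfrac12\Theta_xf_x,\qquad\nabla^2_{22}f=\tfrac12\Theta_xf_x .
\end{equation*}
Below, $\nabla^2$ and $\Delta$ refer to $g_\Theta$. For a large parameter $P$, we take
\begin{equation*}
s=1-x^2,\quad z=s+e^{-P}x^2,\quad\ell=-\frac{\ln z}P,\quad W=\sqrt{1+\lambda\ell},\quad\Theta=sW .
\end{equation*}
Note that $0\leq\ell\leq1$ and $W(\pm1)=1/\beta$.

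\begin{proposition}\label{end}
Given $\beta$ and $C_0$, there exist $\epsilon_0,C_1>0$ with the following property. Let $h>0$, $P$, $\alpha\in[0,\frac12]$ and $\xi\in[0,1]$ be smooth functions of $t\geq t_0>0$, and put $\epsilon=h/t$. Assume that
\begin{enumerate}
\item[(a)] $\epsilon\leq\epsilon_0$, $P\geq1/\epsilon_0$ and $h''<0$;
\item[(b)] $t|\alpha'|+t|\xi'|\leq C_0$, and $t|y'|+t^2|y''|\leq C_0y$ for $y=h$ and $y=P$;
\item[(c)] $\xi=0$ near $t_0$, and $\xi=1$ on $I=\operatorname{supp}\alpha\cup\operatorname{supp}P'$;
\item[(d)] $-hh''\geq C_1(\alpha+\epsilon)/P$ on $\operatorname{supp}\xi$.
\end{enumerate}
Then the metric
\begin{equation*}
g=f^2dt^2+h^2g_\Theta,\qquad f=1+\alpha(W-1)-\frac{\xi\epsilon\sqrt z}{P},
\end{equation*}
on $[t_0,\infty)\times\mathbb S^2$ extends to a complete metric on $\mathbb R^3$ with $\Ric>0$. For $t\geq t_0$ we have $C^{-1}\leq h^2S\leq Ce^P$ and
\begin{equation}\label{slice}
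\int_{\mathbb S^2}Sfh^2\,dx\,d\theta=8\pi+4\pi\alpha\frac{(1-\beta)^2}\beta+O\Big(\epsilon^2+\frac1P\Big).
\end{equation}
The constants depend only on $\beta$ and $C_0$.
\end{proposition}

\begin{proof}
Throughout, $c$, $C$ and the implied constants depend only on $\beta$ and $C_0$, and $\epsilon_0$ is small. In particular $\frac12\leq f\leq\frac1\beta$.

\emph{The cross-sections.} Put $N=1/(Pz)$ and $\omega=e^{-P}/z\in(0,1]$. Direct differentiation gives
\begin{gather*}
x\ell_x=2(1-z)N,\qquad s\ell_{xx}=(1-\omega)(4-2z)N,\\
s\ell_x^2=4(1-z)(1-\omega)N/P .
\end{gather*}
In particular $(s\ell_x)_x\leq2/P$. Write $W_\ell=\lambda/(2W)$. Up to errors $O((1+N)/P)$, we have
\begin{gather*}
\mathcal K=W+2(1+\omega)W_\ell N,\\
\nabla^2_{11}W=(2-4\omega)WW_\ell N,\qquad\nabla^2_{22}W=-2WW_\ell N .
\end{gather*}
Also $|\nabla^2\sqrt z|\leq Cz^{-1/2}$ and $f-\alpha W\geq\frac13$. It follows that $\mathcal K\geq\frac12$ and
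\begin{equation}\label{tang}
\mathcal K-\nabla^2_{ii}f/f\geq c(1+N),\qquad i=1,2 .
\end{equation}
Moreover,
\begin{equation}\label{lap}
\begin{split}
\Delta W&=\tfrac\lambda2(s\ell_x)_x\leq\lambda/P,\\
\Delta\sqrt z&=W(1-z)(1+\omega)z^{-\frac12}-(W+xW_x)(1-\omega)z^{\frac12}\geq\tfrac12z^{-\frac12}-C .
\end{split}
\end{equation}

\emph{Dependence on $t$.} We have
\begin{equation*}
\ell_t=\frac{P'}P(\omega x^2-\ell),\qquad\omega_t=-P'\omega(1-\omega x^2),\qquad z|\omega_x|\leq2\omega .
\end{equation*}
Both $P\ell$ and $P^2\omega\leq P^2\omega^{1/4}$ are at most $Cz^{-1/4}$. Hence $t|W_t|+t|f_t|\leq C$ and
\begin{equation}\label{time}
t|W_t|+t|f_t|+t^2|W_{tt}|+tz|W_{tx}|\leq CP^{-1}z^{-\frac14}.
\end{equation}
We also need
\begin{equation}\label{mix}
t|\Theta_{tx}|=t|sW_{tx}-2xW_t|\leq CP^{-1}\sqrt s\,z^{-\frac34}.
\end{equation}
Since $s\leq z$, this follows from (\ref{time}), except for the term $W_t$ where $s<z/2$. In that case $e^{-P}\leq z\leq2e^{-P}$ between $x$ and the nearer endpoint, at which $W_t$ vanishes. Integrating the bound on $W_{tx}$ gives $t|W_t|\leq CP^{-1}sz^{-5/4}$, which suffices.

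\emph{The Ricci curvature.} Let $e_0,e_1,e_2$ be the unit vectors in the directions of $t,x,\theta$, and put $R_{ij}=h^2\Ric(e_i,e_j)$. With $k=W_t/(2W)$, the slices have principal curvatures $\kappa_1=(h'/h-k)/f$ and $\kappa_2=(h'/h+k)/f$. The Gauss, Codazzi and Riccati equations give $R_{02}=R_{12}=0$ and
\begin{align*}
R_{00}&=-\frac{\Delta f}f-\frac{2hh''}{f^2}+\frac{2hh'f_t}{f^3}-\frac{2h^2k^2}{f^2},\\
R_{ii}&=\mathcal K-\frac{\nabla^2_{ii}f}f-h^2\Big(\frac{\partial_t\kappa_i}f+(\kappa_1+\kappa_2)\kappa_i\Big),\qquad i=1,2,\\
R_{01}&=\frac hf\Big(\sqrt\Theta\,\kappa_2f_x-\frac{\Theta_{tx}}{2\sqrt\Theta}\Big).
\end{align*}
The last term of $R_{ii}$ is $O(\epsilon^2(1+P^{-1}z^{-1/4}))$. So (\ref{tang}) gives $R_{ii}\geq c(1+N)$.

Suppose first that $t\in I$, so $\xi=1$. By (\ref{lap}),
\begin{equation*}
-\Delta f\geq\frac{\epsilon}{2P}z^{-\frac12}-\frac{C(\alpha+\epsilon)}P .
\end{equation*}
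For $C_1$ large, the negative term is absorbed using (d). Then (\ref{time}) and (\ref{mix}) give
\begin{equation*}
R_{00}\geq c\,\epsilon P^{-1}z^{-\frac12},\qquad|R_{01}|\leq C\epsilon P^{-1}z^{-\frac34}.
\end{equation*}
Thus $R_{01}^2\leq C\epsilon R_{00}R_{11}$, and $\Ric>0$.

If $t\notin I$, then $\alpha$ and $k$ vanish near $t$. When $t\in\operatorname{supp}\xi$, we have $-\Delta f\geq-C\epsilon/P$ and $t|f_t|+\sqrt\Theta|f_x|\leq C\epsilon/P$. So $R_{00}\geq\epsilon/P$ by (d), while $|R_{01}|\leq C\epsilon^2/P$. When $t\notin\operatorname{supp}\xi$, we have $R_{00}=-2hh''>0$ and $R_{01}=0$. In both cases $\Ric>0$.

\emph{The scalar curvature.} Taking the trace, we find
\begin{equation*}
h^2S=2\mathcal K-2\Delta f/f+O\big(\epsilon^2(1+P^{-1}z^{-\frac14})\big)\leq C(1+N)\leq Ce^P ,
\end{equation*}
and $h^2S\geq R_{11}\geq c$. Since $\int\ell\,dx$ and $\int sW_x^2\,dx$ are $O(1/P)$, integration by parts gives
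\begin{align*}
\int_{\mathbb S^2}\mathcal KW\,dx\,d\theta&=\pi\beta\Big(\frac4{\beta^2}+\int_{-1}^1\big(sW_x^2-x(W^2)_x\big)dx\Big)\\
&=2\pi\Big(\beta+\frac1\beta\Big)+O\Big(\frac1P\Big).
\end{align*}
Together with $\int\mathcal K=4\pi$ and $\int\Delta f=0$, this proves (\ref{slice}).

\emph{Closing the end.} Near $t_0$ the metric is $dt^2+h^2g_\Theta$ with $\Theta$ fixed and $0<h'<1/20$. For $0\leq\sigma\leq1$, let $g_\sigma$ be the metric defined by the profile $(1-\sigma)s/\beta+\sigma\Theta$. These metrics have the same area form and curvature at least $\frac12$, and $g_0$ is round.

Fix a smooth function $\sigma:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. For small $\delta>0$, consider
\begin{equation*}
d\tau^2+\big(\tfrac14\tau^{1-\delta}\big)^2g_{\sigma(\delta\ln\tau)},\qquad1\leq\tau\leq e^{1/\delta}.
\end{equation*}
The warping function has slope between $1/20$ and $1/4$. By the curvature formulas above, the radial entry of $\tau^2\Ric$ is $2\delta+O(\delta^2)$, the mixed entry is $O(\delta)$, and the tangential entries are at least $1$. Here the constants may depend on $\Theta$. So $\Ric>0$ for small $\delta$.

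At $\tau=1$ the cross-section is round, and a strictly concave continuation of the warping function closes it off by a smooth ball with $\Ric>0$. We scale the resulting cap until its warping function is less than $h(t_0)$. Its final slope exceeds $h'(t_0)$, so it can be joined to $h$ by a strictly concave function. The connecting warped product has $\Ric>0$, because its slope is at most $\frac14$ and $\mathcal K\geq\frac12$. The metric so obtained is complete, as $f\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
In Proposition \ref{end} we have $f\geq1-\epsilon/P$, and $f\leq1$ along $x=0$. The slices have diameter at most $\pi h$. Hence $t/2\leq r\leq2t$ for large $t$, and $r/t\to1$ if $\epsilon\to0$. All cut-off functions below are rescalings of fixed ones, so $C_0$ can be taken universal.

For (ii), choose $\beta$ with $8\pi+2\pi(1-\beta)^2/\beta=\Lambda$, and let $h=t^{a/2}$. Take $\xi=1$ on $[2t_0,\infty)$. Take $\alpha=0$ on $[t_0,2t_0]$ and $\alpha=\frac12$ on $[4t_0,\infty)$. Let $P\geq C_2t^{2-a}$ be constant on $[t_0,2t_0]$ and equal to $C_2t^{2-a}$ on $[4t_0,\infty)$. Since
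\begin{equation*}
-hh''=\frac a2\Big(1-\frac a2\Big)t^{a-2},
\end{equation*}
the hypotheses hold when $C_2$ and $t_0$ are large. The bounds in (ii) follow, and by (\ref{slice}) the limit is $\Lambda$.

For (i) and (iii), choose $\beta$ with $\pi(1-\beta)^2/(2\beta)\geq\Lambda$. For a rapidly increasing sequence $R_j$, let $\alpha=\frac12$ on each $[R_j,2R_j]$, with support in $\bigcup_j[R_j/2,4R_j]$. Once the hypotheses of Proposition \ref{end} are verified, (\ref{slice}) gives
\begin{equation*}
\int_{B_p(4R_j)}S\geq2\pi\frac{(1-\beta)^2}\beta R_j\geq4\Lambda R_j
\end{equation*}
for large $j$, as required.

For (i), choose a smooth nondecreasing $\psi_1\geq1$ tending to infinity, with $t|\psi_1'|+t^2|\psi_1''|\leq\psi_1$, and with $4\psi_1(t)\leq\inf_{r\geq t/2}\psi(r)$ for large $t$. Define $\xi$ and $P$ as in (ii), with $t^2\psi_1(t)$ in place of $C_2t^{2-a}$. Let
\begin{equation*}
h(t)=1-2C_1\int_t^\infty(\tau-t)\,\frac{\alpha(\tau)+1/\tau}{P(\tau)}\,d\tau .
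\end{equation*}
If $t_0$ is large and $\sum_j1/\psi_1(R_j/2)$ is small, then $\frac12\leq h\leq1$ and (a)--(d) hold. The resulting metric satisfies $C^{-1}\leq S\leq Ce^P\leq Ce^{r^2\psi(r)}$.

For (iii), let $t_0=1$. Let $P$ increase from $2^{j-1}P_0$ to $2^jP_0$ on $[R_j,2R_j]$, and be locally constant elsewhere. Choose $\xi=1$ on each $[R_j/2,4R_j]$, with support in $\bigcup_j[R_j/4,8R_j]$. Choose $0\leq\tilde\xi\leq1$ equal to $1$ on $\operatorname{supp}\xi$, with support in $\bigcup_j[R_j/8,16R_j]$. Define $h$ by
\begin{equation*}
h(1)=h'(1)=\epsilon_0,\qquad-h''=\frac{\epsilon_0}{4t^2}+\frac{2C_1\tilde\xi}{\epsilon_0tP}.
\end{equation*}
For $P_0$ large, independently of the $R_j$, we have $\int_1^\infty|h''|\leq\epsilon_0/2$. Then $\epsilon_0t/2\leq h\leq\epsilon_0t$ and (a)--(d) hold. Finally, if the $R_j$ increase fast enough, then $e^P\leq\psi(r)$ outside a compact set. This gives (iii) and completes the proof.
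\end{proof}

\end{document}
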